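# A Short Proof of the Transition Pruning Theorem for Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente and Mayr reduce nondeterministic Büchi automata by deleting, all at once, the transitions that are dominated with respect to certain combinations of simulations and trace inclusions. They show by four separate arguments that four such combinations preserve the language.

We obtain all four results from one short argument. States are ranked, and a trace whose ranks are lexicographically greatest on an initial segment uses no deleted transition on that segment. The only external fact needed is König's Lemma.

## 1. Introduction

Model checking and language inclusion testing both benefit from small Büchi automata. Since exact minimization is computationally hard, one applies cheaper transformations that preserve the language. *Transition pruning* deletes a transition when another one on the same symbol has a source with a better past and a target with a better future.

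Pruning by simulation at one endpoint appears in the work of Somenzi and Bloem [8] and of Bustan and Grumberg [2]. Clemente and Mayr [3, Theorems 3.1–3.4] extended it to trace inclusions and to comparisons at both endpoints. These four statements are the central theoretical result of [3], and we refer to them jointly as the *pruning theorem*. The journal version [4] again treats them as separate theorems. Almeida, Holík and Mayr [1] study the corresponding question for finite trees.

The difficulty is that rerouting a trace around one deleted transition may lead it through others. In [3] this is handled by four notions of "$i$-good" trace, each with its own inductive construction. The two-sided cases need more. One uses start-maximal traces and a backward descent in a quotiented automaton. The other reapplies its induction hypothesis along an increasing chain of states.

This note contains the following.

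1. We prove the four statements together, by one extremal choice and one exchange. Traces are compared by a score that does not refer to deleted transitions. It is therefore irrelevant whether rerouting introduces new ones, and the inductive constructions disappear.
2. We verify two counterexamples, adapted from [1, 3], so that the whole classification in [3, Figure 1] is proved here.

The theorem is due to Clemente and Mayr, and so are the splicing of traces and the use of König's Lemma in this setting. Lexicographically greatest runs are a familiar tool in Büchi complementation and determinization, where runs are compared by their visits to accepting states [6]. In particular, Löding and Pirogov [7, Appendix B] use such a run to justify omitting dominated states from a macrostate. What we add is the choice of score: it consists of ranks in the pruning order, read in a direction determined by the rule. We know of no earlier proof of the pruning theorem in this form. Our detailed comparison is with [3]; we have not checked every proof in [1, 4].

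## 2. Preliminaries

Fix a Büchi automaton $\mathcal A=(\Sigma,Q,I,F,\delta)$ with a finite set of states $Q$, initial states $I$, accepting states $F$ and transitions $\delta\subseteq Q\times\Sigma\times Q$. A *trace* on a finite or infinite word $\sigma_0\sigma_1\cdots$ is a sequence of transitions
$$\pi=q_0\xrightarrow{\sigma_0}q_1\xrightarrow{\sigma_1}\cdots .$$
We write $\pi[0..i]$ for its prefix up to $q_i$ and $\pi[i..]$ for its suffix from $q_i$. The trace is *initial* if $q_0\in I$, and *fair* if $q_j\in F$ for infinitely many $j$. The language $\mathcal L(\mathcal A)$ consists of the infinite words that have a fair initial trace.

A trace with states $q'_0,q'_1,\dots$ *covers* $\pi$ if it reads the same word and $q_j\in F$ implies $q'_j\in F$ at every position $j$.

**Trace inclusions.** *Direct trace inclusion* $p\subseteq^{\mathsf{di}}q$ holds if every infinite trace starting in $p$ is covered by one starting in $q$. *Backward trace inclusion* $p\subseteq^{\mathsf{bw}}q$ holds if every finite initial trace ending in $p$ is covered by an initial trace ending in $q$.

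**Simulation relations.** *Direct simulation* $\sqsubseteq^{\mathsf{di}}$ is the largest relation such that, whenever $p\sqsubseteq^{\mathsf{di}}q$,

- $p\in F$ implies $q\in F$, and
- for every transition $p\xrightarrow{\sigma}p'$ there is a transition $q\xrightarrow{\sigma}q'$ with $p'\sqsubseteq^{\mathsf{di}}q'$.

*Backward simulation* $\sqsubseteq^{\mathsf{bw}}$ has the same definition with the transitions reversed, and with the further requirement that $p\in I$ implies $q\in I$. Matching a trace one transition at a time gives the following property, for $x\in\{\mathsf{di},\mathsf{bw}\}$.

> **(S)** If $p\sqsubseteq^x q$, then $p\subseteq^x q$. Moreover, the covering trace can be chosen so that $q_j\sqsubseteq^x q'_j$ at every position $j$.

All four relations are preorders. The *strict part* of a preorder $\preceq$ is given by $p\prec q$ iff $p\preceq q$ and $q\not\preceq p$. The strict parts of $\sqsubseteq^x$ and $\subseteq^x$ are written $\sqsubset^x$ and $\subset^x$.

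In [3], automata are *complete*: every state has an incoming and an outgoing transition on each symbol. On such automata the definitions above agree with those of [3]. Our proof does not need completeness.

## 3. Transition Pruning

**Definition.** For a relation $P$ on $\delta$, the automaton $\mathit{Prune}(\mathcal A,P)$ is obtained by deleting every $t\in\delta$ such that $t\,P\,t'$ for some $t'\in\delta$. The relation $P$ is *good for pruning* (GFP) if this leaves the language unchanged. For relations $R_b,R_f$ on $Q$, put
$$P(R_b,R_f)=\{((p,\sigma,r),(p',\sigma,r'))\in\delta\times\delta \mid p\,R_b\,p' \text{ and } r\,R_f\,r'\}.$$

All state relations are evaluated in $\mathcal A$, before any deletion. Pruning cannot enlarge the language, and a smaller relation deletes fewer transitions. Hence every subset of a GFP relation is GFP.

Table 1 shows the classification of Clemente and Mayr. Each positive entry is contained in one of the relations of Theorem 3.1. The last two columns concern delayed and fair simulation, which we recall with the counterexamples.

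| $R_b\backslash R_f$ | $\mathit{id}$ | $\sqsubset^{\mathsf{di}}$ | $\subset^{\mathsf{di}}$ | $\sqsubset^{\mathsf{de}}$ | $\sqsubset^{\mathsf f}$ |
|---|:-:|:-:|:-:|:-:|:-:|
| $\mathit{id}$ | × | ✓ | ✓ | × | × |
| $\sqsubset^{\mathsf{bw}}$ | ✓ | ✓ | ✓ | × | × |
| $\subset^{\mathsf{bw}}$ | ✓ | ✓ | × | × | × |

*Table 1. A tick means that $P(R_b,R_f)$ is GFP for every automaton.*

**Theorem 3.1** (Clemente and Mayr). *The following relations are GFP:*

1. *$P(\mathit{id},R)$, for every asymmetric and transitive $R$ contained in $\subseteq^{\mathsf{di}}$;*
2. *$P(R,\mathit{id})$, for every asymmetric and transitive $R$ contained in $\subseteq^{\mathsf{bw}}$;*
3. *$P(\sqsubset^{\mathsf{bw}},\subseteq^{\mathsf{di}})$;*
4. *$P(\subseteq^{\mathsf{bw}},\sqsubset^{\mathsf{di}})$.*

*Proof.* Let $\mathcal A'$ be the pruned automaton. Let $\preceq$ be the preorder $R\cup\mathit{id}$ in cases 1 and 2, $\sqsubseteq^{\mathsf{bw}}$ in case 3, and $\sqsubseteq^{\mathsf{di}}$ in case 4. Thus $\prec$ is the strict relation in the statement. Give each state the rank $h(q)=|\{p\in Q\mid p\preceq q\}|$. Then $p\preceq q$ implies $h(p)\le h(q)$, and $p\prec q$ implies $h(p)<h(q)$.

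Let $\hat\pi$ be a fair initial trace of $\mathcal A$ on $w=\sigma_0\sigma_1\cdots$. We must show $w\in\mathcal L(\mathcal A')$. Call a trace of $\mathcal A$ *admissible* if it is initial and covers $\hat\pi$. Fix $n$, and define the *score* of an admissible trace with states $q_0,q_1,\dots$ as
$$
\begin{aligned}
&(h(q_0),h(q_1),\dots,h(q_n)) &&\text{in cases 1 and 3},\\
&(h(q_n),\dots,h(q_1),h(q_0)) &&\text{in cases 2 and 4}.
\end{aligned}
$$
The trace $\hat\pi$ is admissible and there are finitely many scores. So we can choose an admissible trace $\pi$, with states $q_0,q_1,\dots$, whose score is lexicographically greatest. We claim that its first $n$ transitions belong to $\mathcal A'$.

Suppose that $q_i\xrightarrow{\sigma_i}q_{i+1}$, with $i<n$, is deleted because of $p\xrightarrow{\sigma_i}r$. In every case $q_i\subseteq^{\mathsf{bw}}p$ and $q_{i+1}\subseteq^{\mathsf{di}}r$. Hence $\pi[0..i]$ is covered by an initial trace ending in $p$, and $\pi[i+1..]$ is covered by a trace starting in $r$. Joining any two such traces by $p\xrightarrow{\sigma_i}r$ gives an admissible trace, with states $q'_0,q'_1,\dots$. In each case we choose one of the two pieces as follows.

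1. Here $p=q_i$; keep the old prefix. Then $h(q'_{i+1})>h(q_{i+1})$, and $h(q'_j)=h(q_j)$ for $j<i+1$.
2. Here $r=q_{i+1}$; keep the old suffix. Then $h(q'_i)>h(q_i)$, and $h(q'_j)=h(q_j)$ for $j>i$.
3. Choose the prefix by (S). Then $h(q'_i)>h(q_i)$, and $h(q'_j)\ge h(q_j)$ for $j<i$.
4. Choose the suffix by (S). Then $h(q'_{i+1})>h(q_{i+1})$, and $h(q'_j)\ge h(q_j)$ for $j>i+1$.

So one entry of the score increases and no earlier entry decreases. This contradicts the choice of $\pi$ and proves the claim.

Now consider the finite initial traces of $\mathcal A'$ that cover a prefix of $\hat\pi$. Under the prefix order they form a finitely branching forest with finitely many roots. By the claim, it contains traces of every length $n$. König's Lemma gives an infinite initial trace of $\mathcal A'$ that covers $\hat\pi$. This trace is fair because $\hat\pi$ is, so $w\in\mathcal L(\mathcal A')$. ∎

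**Remark.** Theorem 3.3 of [3] states case 3 for automata that are already quotiented by backward simulation. We did not use this hypothesis. We claim no novelty for its removal, since the result is quoted without it in [1].

**Counterexamples.** The relation $P(\mathit{id},\mathit{id})$ deletes every transition. Two automata account for the other negative entries of Table 1.

To make them complete, add two states $\top$ and $\bot$ that are neither initial nor accepting and have loops on all symbols. Missing incoming transitions are supplied from $\top$, and missing outgoing transitions lead to $\bot$. No fair initial trace visits either state.

*Trace inclusion at both endpoints.* This example shortens [3, Figure 2(a)] along the lines of the word examples in [1, Section 4]. Take $\Sigma=\{a,b,c\}$, $I=\{\iota\}$, $F=\{f\}$ and the transitions
$$
\begin{gathered}
\iota\xrightarrow{a}p_0\xrightarrow{a}q_0\xrightarrow{a}s_0\xrightarrow{a,b}f,\\
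\iota\xrightarrow{a,b}p_1\xrightarrow{a}q_1\xrightarrow{a}s_1\xrightarrow{a}f,\\
\iota\xrightarrow{b,c}x\xrightarrow{a}q_0,\qquad
q_1\xrightarrow{a}y\xrightarrow{b,c}f,\qquad
f\xrightarrow{a}f.
\end{gathered}
$$
The sets of words leading from $\iota$ to $p_0,p_1,q_1,q_0$ are, respectively,
$$\{a\},\qquad \{a,b\},\qquad \{a,b\}a,\qquad \{a,b,c\}a.$$
None of these traces visits $F$, so $p_0\subset^{\mathsf{bw}}p_1$ and $q_1\subset^{\mathsf{bw}}q_0$.

The sets of words leading from $s_1,s_0,q_0,q_1$ to a first visit of $f$ are, respectively,
$$\{a\},\qquad \{a,b\},\qquad a\{a,b\},\qquad a\{a,b,c\}.$$
A trace that visits $f$ is covered by one that reaches $f$ on the same prefix and then copies it. A trace that avoids $f$ is covered by any trace on the same word. Therefore $s_1\subset^{\mathsf{di}}s_0$ and $q_0\subset^{\mathsf{di}}q_1$, with strictness witnessed by $ba^\omega$ and $aca^\omega$.

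Thus $P(\subset^{\mathsf{bw}},\subset^{\mathsf{di}})$ deletes $p_0\xrightarrow{a}q_0$ because of $p_1\xrightarrow{a}q_1$, and deletes $q_1\xrightarrow{a}s_1$ because of $q_0\xrightarrow{a}s_0$. This destroys both fair initial traces on $a^\omega$.

*Delayed and fair simulation.* In the simulation game from a pair of states, Spoiler extends a trace from the first state by one transition per round. Duplicator replies on the same symbol, extending a trace from the second state. The pair is in $\sqsubseteq^{\mathsf{de}}$ if Duplicator can answer every visit of Spoiler to $F$ by a simultaneous or later visit. It is in $\sqsubseteq^{\mathsf f}$ if she can make her trace fair whenever Spoiler's is fair. The first relation is contained in the second; see [5].

The next example is a variant of [3, Figure 2(d)]. Take $\Sigma=\{a,b\}$, $I=\{p,q\}$, $F=\{r\}$ and
$$p\xrightarrow{a,b}p,\qquad p\xrightarrow{a}q,\qquad q\xrightarrow{a}q,\qquad q\xrightarrow{a,b}r,\qquad r\xrightarrow{a}r.$$
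Backward traces from $q$ avoid $F$ and are matched by the loops at the initial state $p$. The word $b$ leads from $I$ to $p$ but not to $q$. Hence $q\sqsubset^{\mathsf{bw}}p$ and $q\subset^{\mathsf{bw}}p$.

Duplicator wins the delayed game from $(r,q)$ by moving to $r$ in the first round. Spoiler is then either in $r$, where Duplicator can copy every move, or trapped in $\bot$. Conversely, $q$ has a fair trace on $ba^\omega$ and $r$ has none. Hence $r\sqsubset^{\mathsf{de}}q$ and $r\sqsubset^{\mathsf f}q$.

Every relation in the last two columns therefore deletes $q\xrightarrow{a}r$. The better transition is $q\xrightarrow{a}q$ in the first row and $p\xrightarrow{a}q$ in the other two. The word $a^\omega$ is lost.

## 4. Automata Minimization

Implementations replace trace inclusions by smaller preorders that are cheaper to compute.

**Corollary 4.1.** *Let $\le_f$ and $\le_b$ be preorders contained in $\subseteq^{\mathsf{di}}$ and $\subseteq^{\mathsf{bw}}$, respectively. Then*
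$$P(\mathit{id},<_f),\qquad P(<_b,\mathit{id}),\qquad P(\sqsubset^{\mathsf{bw}},\le_f),\qquad P(\le_b,\sqsubset^{\mathsf{di}})$$
*are GFP.*

*Proof.* The strict part of a preorder is asymmetric and transitive, so the first two relations fall under cases 1 and 2 of Theorem 3.1. The other two are subsets of the relations in cases 3 and 4. ∎

For the transitive closures of direct and backward lookahead simulation, these are the first four pruning rules of the procedure Heavy-$k$ in [3]. Its remaining rule concerns transient transitions and is attributed there to [8]. That rule is not part of the pruning theorem, and we do not treat it.

**Finite words.** Read $\mathcal A$ as an automaton on finite words. Replace $\subseteq^{\mathsf{di}}$ by inclusion of the languages accepted from the two states, and $\subseteq^{\mathsf{bw}}$ by inclusion of the sets of words leading to them from $I$. Drop the condition on $F$ from backward simulation. The same proof applies with $n=|w|$, calling a trace on $w$ admissible if it starts in $I$ and ends in $F$. König's Lemma is then unnecessary.

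## 5. Conclusion

The four pruning rules are correct for the same reason. An exchange raises a rank at the exchanged transition, and the identity or a simulation prevents ranks from falling on one side of it. Reading the ranks from that side makes the exchange a lexicographic improvement. On the other side only acceptance has to be preserved, and trace inclusion suffices for this. With trace inclusion at both endpoints neither side is controlled, and the first counterexample shows that the language can then change.
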